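\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,geometry}
\usepackage[british]{babel}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}

\title[The second-order term in the $(6,4)$-problem]{The second-order term in the $(6,4)$-problem of Brown, Erd\H{o}s and S\'os}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f^{(3)}(n;6,4)$ be the largest size of a family of triples on $n$ vertices in which no six vertices span four triples. Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko proved that $f^{(3)}(n;6,4)=(\frac7{36}+o(1))n^2$. We determine the next term of the expansion, showing that
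\[f^{(3)}(n;6,4)=\frac{7}{36}n^2-\Big(\frac1{8\sqrt6}+o(1)\Big)n^{3/2}\]
as $n\to\infty$. We also describe the local structure of the families whose size is within $o(n^{3/2})$ of the maximum.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$(s,k)$-configuration} is a $3$-uniform hypergraph ($3$-graph) with $k$ triples on at most $s$ vertices. Brown, Erd\H{o}s and S\'os~\cite{BES} asked for the largest number $f^{(3)}(n;s,k)$ of triples in an $n$-vertex $3$-graph which is \emph{$(s,k)$-free}, meaning that it contains no such configuration. For $s=k+2$ this number is quadratic in $n$, and they conjectured that $n^{-2}f^{(3)}(n;k+2,k)$ converges.

The limit is $1/6$ for $k=2$, and Glock~\cite{Glock} showed that it is $1/5$ for $k=3$. For $k=4$, Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko~\cite{GJKKLP} proved that
\begin{equation}\label{eq:old}
f^{(3)}(n;6,4)=\frac7{36}n^2+o(n^2).
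\end{equation}
Delcourt and Postle~\cite{DP} then established convergence for every $k$, and many of the limits have since been found. The cases $k\in\{5,6,7\}$ are due to Glock, Kim, Lichev, Pikhurko and Sun~\cite{GKLPS}. Chao, Huang and Liu~\cite{CHL} settled all odd $k$, as well as the corresponding problem in higher uniformities; see also~\cite{BPSWZ} for $k=9$. For $k=8$, Liu and Wang~\cite{LW} recently matched the lower bound of Pikhurko and Sun~\cite{PS}.

These results concern the leading term. To our knowledge, \eqref{eq:old} has remained the most precise published estimate for $k=4$. We show that its error term has order $n^{3/2}$, and we find the constant.

\begin{theorem}\label{thm:main}
As $n\to\infty$, we have $f^{(3)}(n;6,4)=\frac{7}{36}n^2-\big(\frac1{8\sqrt6}+o(1)\big)n^{3/2}$.
\end{theorem}

No divisibility condition is imposed on $n$. The lower bound in~\eqref{eq:old} comes from packing copies of the nine-vertex $3$-graph
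\[T_7=\{x_1x_2x_3\}\cup\{a_ib_ix_j: i,j\in[3],\ i\ne j\}.\]
At the finer scale of Theorem~\ref{thm:main}, a second $3$-graph has to be used as well. It is the tight path $P_3=\{y_1y_2y_3,\,y_2y_3y_4,\,y_3y_4y_5\}$.

\begin{theorem}\label{thm:structure}
Let $G$ be a $(6,4)$-free $3$-graph with $n$ vertices and $f^{(3)}(n;6,4)-o(n^{3/2})$ triples. Then $\big(\frac1{4\sqrt6}+o(1)\big)n^{3/2}$ tight components of $G$ are copies of $P_3$, and all but $o(n^{3/2})$ of the other triples can be partitioned into copies of $T_7$.
\end{theorem}

\subsection*{Notation and terminology}
Throughout, $\kappa=1/(8\sqrt6)$ and $[n]=\{1,\dots,n\}$. We reserve the word \emph{edge} for graphs. A triple \emph{covers} the pairs it contains. The \emph{link} of a vertex $v$ is the graph of pairs that form a triple with $v$. A \emph{diamond} consists of two triples $abx,aby$, and it \emph{claims} the pair $xy$. The \emph{tight components} of a $3$-graph are the classes of the equivalence relation on its triples generated by forming a diamond. Its \emph{support} is the graph of all covered or claimed pairs. A \emph{Pasch configuration} has six distinct vertices $w_{ij}=w_{ji}$, for distinct $i,j\in[4]$, and the four triples $e_i=\{w_{ij}:j\ne i\}$.

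A family of $3$-graphs \emph{decomposes} a graph $\Gamma$ if their supports partition $E(\Gamma)$. In a \emph{fractional} decomposition, the members have nonnegative rational weights which add up to $1$ on every edge. The blow-up $\Gamma[A]$ has vertex set $V(\Gamma)\times A$, with $(u,z)$ adjacent to $(v,z')$ whenever $uv\in E(\Gamma)$. We write $\Gamma[m]$ if only $m=|A|$ matters. We say that $(v,z)$ lies \emph{above} $v$ and \emph{projects} to $v$. An integer is \emph{sufficiently divisible} if it is a positive multiple of an appropriate fixed integer.

\subsection*{Overview of the proof and plan of the paper}
In a $(6,4)$-free $3$-graph, the six pairs $x_ia_i,x_ib_i$ of a copy of $T_7$ must be uncovered. We call them anchors. Different copies may share anchors, but each copy needs three two-edge paths of uncovered pairs to itself. Counting these paths shows that about $4\kappa n^{3/2}$ pairs must stay uncovered. Each costs at least $1/4$ of a triple, with equality only if it is claimed by a copy of $P_3$. This gives the upper bound, which is proved in Section~\ref{sec:upper} using the clusters of~\cite{GJKKLP}.

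For the lower bound we may waste only $o(n^{3/2})$ pairs, which is beyond the precision of the matching theorem used in~\cite{GJKKLP}. We use an algebraic construction instead. First we build a \emph{template} of constant size. This is an exact decomposition of a complete graph into copies of $T_7$, together with alternative decompositions of some of its parts, in which copies of $P_3$ claim almost all anchors. The template may contain $(6,4)$-configurations. We then blow it up by linear maps, switching to the alternative decompositions on certain hyperplanes. Each Pasch configuration of the template gets its own coordinate, in which the equations describing its lifts are inconsistent. Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:lower} contains the construction.

\section{Preliminaries}\label{sec:prelim}

Let $J$ be the support of $T_7$. It is the edge-disjoint union of three copies of $K_4$, one on each diamond, so it has $18$ edges, and its degrees are $3$ and $6$. We use the following two results.

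\begin{theorem}[Barber, K\"uhn, Lo and Osthus~\cite{BKLO}]\label{thm:BKLO}
There is $\delta>0$ such that, for all large $n$, every $n$-vertex graph with minimum degree at least $(1-\delta)n$, all degrees divisible by $3$ and size divisible by $18$ decomposes into copies of $J$.
\end{theorem}

\begin{theorem}[Alon, Bukh and Sudakov~\cite{ABS}]\label{thm:ABS}
In a solvable group of sufficiently large order $n$, every set of at most $\sqrt n$ elements is contained in $WW$ for some set $W$ with $|W|\le50\sqrt n\log\log n/\log n$.
\end{theorem}

\subsection*{Blocks}
A \emph{block} is a labelled copy of $T_7$ or $P_3$. A copy of $P_3$ claims $y_1y_4$ and $y_2y_5$, so its support has nine edges. The \emph{anchors} of $T_7$ are the pairs $x_ia_i$ and $x_ib_i$, and the anchor of $P_3$ is $y_1y_5$. Every block has the following properties, by inspection.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} It is $(6,4)$-free and $(4,3)$-free. Every pair inside the vertex set of one of its $(5,3)$-configurations is an anchor or lies in the support.
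\item\label{B2} The link of each vertex is a forest.
\item\label{B3} It contains at most two triples of any Pasch configuration.
\end{enumerate}

\begin{lemma}\label{lem:criterion}
Let $G$ be a union of blocks and of $(6,4)$-free, $(4,3)$-free $3$-graphs placed on disjoint sets, called holes. Suppose that the supports of the blocks are edge-disjoint and have no edge inside a hole. If $G'\subseteq G$ covers no anchor and contains no Pasch configuration, then $G'$ is $(6,4)$-free.
\end{lemma}

\begin{proof}
Call the blocks and the holes \emph{pieces}. Say that a block owns the edges of its support, and that a hole owns all pairs inside it. A triple covering a pair owned by a piece belongs to that piece.

Let $F\subseteq G'$ be a $(6,4)$-configuration, and suppose first that three of its triples span at most five vertices. Two of them form a diamond. This diamond lies in one piece, which owns all six pairs of its vertices and therefore contains the third triple. Hence the three triples span exactly five vertices, and the fourth covers a pair of these. By~\ref{B1} it lies in the same piece, a contradiction.

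Otherwise, $F$ has six vertices, all of degree two. As $F$ is not a Pasch configuration, it consists of two diamonds claiming the same pair. Again $F$ lies in one piece.
\end{proof}

\subsection*{Lifts}
Fix a finite set of colours. A \emph{coloured block} has a \emph{first colour} $c$ and a \emph{second colour} $c'\ne c$. The anchors $x_ib_i$ and $y_1y_5$ receive colour $c$, and the anchors $x_ia_i$ receive colour $c'$. When counting coloured pairs, we count a pair once for each colour it receives, however many blocks give it that colour.

A finite commutative ring $\Lambda$ is \emph{suitable} if the colours are represented by elements of $\Lambda$ with invertible differences, and $\Lambda$ has elements $\theta_1,\dots,\theta_4$ with invertible differences. Every sufficiently divisible integer is the order of a product of large fields, and hence of a suitable ring. For $z=(z_1,z_2)\in\Lambda^2$, put
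\[\psi_c(z)=z_1+cz_2.\]
If $c\ne c'$, then $(\psi_c,\psi_{c'})$ is a bijection of $\Lambda^2$. A \emph{lift} of a pair $uv$ of colour $c$ is a pair $(u,z)(v,z')$ with $\psi_c(z)=\psi_c(z')$, again coloured $c$. There are $|\Lambda|^3$ such lifts. A \emph{lift} of a coloured block $B$ is a copy $v\mapsto(v,z_v)$ of $B$, with the same colours, whose anchors are lifts of those of $B$.

For $T_7$ and $P_3$ respectively, set
\begin{equation}\label{eq:standard}
\begin{gathered}
\alpha_{x_i}=\alpha_{b_i}=\beta_{x_i}=\beta_{a_i}=\theta_i,\qquad \alpha_{a_i}=\beta_{b_i}=\theta_4\qquad(i\in[3]),\\
\alpha_{y_i}=\beta_{y_i}=\theta_i\quad(i\in[4]),\qquad\alpha_{y_5}=\beta_{y_5}=\theta_1.
\end{gathered}
\end{equation}
The \emph{standard lifts} of a block with colours $(c,c')$ are given by
\begin{equation}\label{eq:lift}
\psi_c(z_v)=s+\alpha_vt,\qquad\psi_{c'}(z_v)=s'+\beta_vt'\qquad(s,t,s',t'\in\Lambda).
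\end{equation}
If $uv$ is in the support, then $\alpha_u-\alpha_v$ and $\beta_u-\beta_v$ are invertible. Thus \emph{the standard lifts of the blocks in a decomposition of $\Gamma$ decompose $\Gamma[\Lambda^2]$}.

The next lemma turns fractional decompositions into exact ones. It adapts Wilson's vector space construction for reducing the index of a design~\cite{Wilson} so that anchors are respected.

\begin{lemma}\label{lem:wilson}
Consider a multiset of coloured blocks whose supports lie in $\Gamma$ and contain each edge of $\Gamma$ exactly $\lambda$ times. Let $\Lambda_0$ be a product of fields, each of order larger than $18$ and than the number of colours, with $|\Lambda_0|=\lambda$. Put $\Lambda=\Lambda_0^{E(\Gamma)}$. Define the \emph{label} of an edge $(u,z)(v,z')$ of $\Gamma[\Lambda^2]$ to be the $uv$-coordinate of $z_2+z_2'$. For each $uv\in E(\Gamma)$, assign the $\lambda$ labels bijectively to the blocks whose supports contain $uv$. Then, for each block $B$, the edges above its support which carry the labels assigned to $B$ can be decomposed into lifts of $B$.
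\end{lemma}

\begin{proof}
By taking products, we may assume that $\Lambda_0$ is a field. For $uv$ in the support of $B$, let $H_{uv}\subseteq\Lambda^2\times\Lambda^2$ be the affine hyperplane of pairs with the assigned label. The lifts of $B$ with $(z_u,z_v)\in H_{uv}$ for all such $uv$ form an affine space $S$ over $\Lambda_0$. We show that each projection $S\to H_{uv}$ is onto.

Fix $(z_u,z_v)\in H_{uv}$ and treat each coordinate $e\in E(\Gamma)$ separately. If $u$ and $v$ are joined by anchors to a common vertex, then the two anchor equations determine the value at that vertex. On every other component of the graph of anchors, take a constant value, agreeing with the given value at $u$ or $v$ where necessary. Now all anchor equations hold.

If $e\ne uv$ is an edge of the support, we must also correct its label. Since anchors are not in the support, $e$ has an end $w\notin\{u,v\}$ which is not joined by anchors to both $u$ and $v$. If $w$ lies in no anchor, its value can be changed freely. If it lies in one anchor, of colour $c$, add a vector of $\ker\psi_c$ at $w$. If it lies in two, then one of them is $ww'$ with $w'\notin\{u,v\}$. In this case add the same vector of $\ker\psi_c$ at $w$ and $w'$, where $c$ is the colour of the other anchor. These operations preserve the anchor equations and the values at $u$, $v$ and the other end of $e$. They can give $e$ any label, so the projection is onto.

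The kernels of these at most $18$ projections have the same codimension. A vector space over $\Lambda_0$ is not a union of $18$ proper subspaces, so a common complement of the kernels can be built one vector at a time. A translate of it in $S$ maps bijectively onto each $H_{uv}$, and is the required family.
\end{proof}

Any fractional decomposition into coloured blocks gives such a multiset when its weights are multiplied by a sufficiently divisible $\lambda$.

\begin{cor}\label{cor:frac}
Suppose that $\Gamma$ has a fractional decomposition into copies of $K_4$ and $P_3$. Then, for every sufficiently divisible square $m$, the graph $\Gamma[m]$ decomposes into copies of $T_7$ lying above these copies of $K_4$, and copies of $P_3$ projecting onto these copies of $P_3$.
\end{cor}

\begin{proof}
The graph $K_4[4]$ is edge-transitive and contains $J$, so it has a fractional decomposition into copies of $T_7$. Hence $\Gamma[4]$ has a fractional decomposition into blocks of the required kind. Colour them, apply Lemma~\ref{lem:wilson}, and then take standard lifts.
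\end{proof}

\subsection*{Rigid sets of linear forms}
Let $\cL$ be a finite set of pairwise independent rational linear forms in two variables $s,t$. Given $\ell\in\cL$, choose a form $\ell^*$ independent of $\ell$, and write each other member of $\cL$ as a multiple of $\ell^*+\mu\ell$. We call $\cL$ \emph{rigid} if, for every $\ell$, these numbers $\mu$ satisfy $\mu_1+\mu_2=\mu_3+\mu_4$ only when $\{\mu_1,\mu_2\}=\{\mu_3,\mu_4\}$. This does not depend on the choice of $\ell^*$. Subsets of rigid sets are rigid, as is any set of three pairwise independent forms.

The set $\{t,s+\alpha_1t,\dots,s+\alpha_kt\}$ is rigid for all $\alpha$ outside the zero set of some nonzero polynomial. Indeed, for $\ell=t$ the numbers $\mu$ are the $\alpha_j$, and for $\ell=s+\alpha_it$ they are $0$ and the numbers $1/(\alpha_j-\alpha_i)$.

\begin{lemma}\label{lem:rigid}
For every rigid set $\cL$ there is a positive integer $L$ such that the following holds for all $q$ coprime to $L$. For distinct $i,j\in[4]$ let $\ell_{ij}=\ell_{ji}\in\cL$, where $\ell_{ij}\ne\ell_{ik}$ for $j\ne k$, and $\ell_{12}=\ell_{34}$. If $p_1,\dots,p_4\in\bZ_q^2$ satisfy $\ell_{ij}(p_i)=\ell_{ij}(p_j)$ for all $i\ne j$, then $p_1=\dots=p_4$.
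\end{lemma}

\begin{proof}
Choose $L$ so that the finitely many nonzero rationals arising below are defined and invertible modulo $q$. Put $\ell=\ell_{12}$. For $i\in\{1,2\}$ and $j\in\{3,4\}$, the value $\delta=\ell(p_j-p_i)$ does not depend on $i,j$. If $\ell_{ij}$ is a multiple of $\ell^*+\mu_{ij}\ell$, then $\ell^*(p_j-p_i)=-\mu_{ij}\delta$. Hence $(\mu_{13}+\mu_{24}-\mu_{14}-\mu_{23})\delta=0$. The sets $\{\mu_{13},\mu_{24}\}$ and $\{\mu_{14},\mu_{23}\}$ are disjoint, so rigidity gives $\delta=0$. Thus both $\ell$ and $\ell^*$ are constant on the four points.
\end{proof}

\section{Lower bound}\label{sec:lower}

A \emph{template} consists of the following data, where the colours are integers and $0$ is one of them.
\begin{itemize}
\item Disjoint sets $X$ and $Z$, and a vertex $o\in X$. We write $M=|X|$.
\item A decomposition of the complete graph on $X$ into coloured copies of $T_7$, the \emph{old} blocks.
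\item For each colour $c$, a possibly empty family $\cO_c$ of old blocks which have first colour $c$ and avoid $o$. The union of their supports is denoted by $\Gamma_c$.
\item For each colour $c$, a family $\cN_c$ of blocks with first colour $c$, the \emph{new} blocks. For $c\ne0$ it decomposes $\Gamma_c$. The family $\cN_0$ decomposes the graph $\Gamma_0^+$ obtained from $\Gamma_0$ by adding all edges between $X\setminus\{o\}$ and $Z$.
\end{itemize}
A pair of colour $c\neq0$ is \emph{hosted} if it is claimed by a copy of $P_3$ in $\cN_c$. The families $\cN_c$ with $c\ne0$ will keep the anchors uncovered, while $\cN_0$ will allow us to adjust the number of vertices.

\begin{prop}\label{prop:template}
There is a constant $C_0$ such that, for every $\eps>0$, some template with $M\ge\eps^{-2}$ has the following properties.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T1} At most $(2\kappa+\eps)M^{3/2}$ new blocks are copies of $P_3$, and none of these is in $\cN_0$.
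\item\label{T2} All but at most $\eps M^{3/2}$ coloured anchors of old blocks are hosted.
\item\label{T3} At most $\eps M^{3/2}$ triples of blocks in $\bigcup_{c\ne0}\cN_c$ lie inside the vertex set of a diamond of an old block.
\item\label{T4} We have $1\le|Z|\le C_0$, and $\Gamma_0$ has maximum degree at most $C_0$. No anchor of a block in $\cO_0$ is an edge of $\Gamma_0$. There is a map $\chi\colon X\setminus\{o\}\to[4]$ with $\chi(x_i)=\chi(b_i)=i$ and $\chi(a_i)=4$ in every block of $\cO_0$.
\end{enumerate}
\end{prop}

Define $D(n)=\frac7{18}\binom n2-f^{(3)}(n;6,4)$.

\begin{prop}\label{prop:blowup}
There is a constant $C_1$ with the following property. Fix $\eps>0$ and a template as in Proposition~\ref{prop:template}. For all large $n$ there are integers $n_v=(1+o(1))n/M$, $v\in X$, such that
\[D(n)\le(\kappa+C_1\eps)n^{3/2}+\sum_{v\in X}D(n_v).\]
\end{prop}

We first deduce the lower bound from these two statements.

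\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $0<\eps<1/4$. For large $n$ we have $n_v<n$ and $\sum_vn_v^{3/2}\le2M^{-1/2}n^{3/2}\le2\eps n^{3/2}$. Induction now shows that $D(n)/n^{3/2}$ is bounded above. Let $\kappa'$ be the maximum of $0$ and its upper limit. Then $\kappa'\le\kappa+C_1\eps+2\eps\kappa'$, and letting $\eps\to0$ gives $\kappa'\le\kappa$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:template}}
Let $d$ be a large power of $2$, and let $g\ge d^2$ be a prime. The colours are $0,1,\dots,d/2$, and we write $*$ for $d/2$. Constants in $O(\cdot)$ are absolute unless a subscript indicates otherwise.

\subsection*{Step 1. A fractional decomposition with few anchors}
We start from the generators which \v Siagiov\'a and \v Sir\'a\v n~\cite{SS} used to construct large Cayley graphs of diameter two. Let $A$ be the group of affine permutations of $\bF_d$, which is solvable of order $d(d-1)$. For $s\in\bF_d\setminus\{0,1\}$ let $\sigma_s(y)=s^2y+s$. Then
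\[\sigma_s\sigma_t(y)=(st)^2y+s(st+1).\]
Hence $\sigma_s^{-1}=\sigma_{1/s}$, and the $(d-2)(d-4)$ elements $\sigma_s^{-1}\sigma_t$ with $t\notin\{s,1/s\}$ are distinct. Let $E$ be the set of the other $5d-8$ elements of $A$. Five applications of Theorem~\ref{thm:ABS} give a set $W$ with $E\subseteq WW$ and $|W|=o(d)$ as $d\to\infty$.

Put $\cG=A\times\bF_g^2$ and $N=|\cG|$. Index the sets $\{\sigma_s,\sigma_{1/s}\}$ by the colours $c\in[d/2-1]$, and choose distinct one-dimensional subspaces $L_c\subseteq\bF_g^2$. Let $S_c=\{\sigma_s,\sigma_{1/s}\}\times L_c$ and $S=\bigcup_cS_c$. Let $H\subseteq A\times\{0\}$ be the group of translations of $\bF_d$. It has order $d$ and is disjoint from $S$. For every $\tau\in\cG\setminus H$ we choose non-identity elements $a_\tau,b_\tau$ with $a_\tau^{-1}b_\tau=\tau$, and two colours, as follows.
\begin{itemize}
\item If $\tau\in S_c$, let $a_\tau$ be a fixed non-identity element of $\{\mathrm{id}\}\times L_c$. Then $b_\tau\in S_c$. The colours are $(c,*)$.
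\item If $\tau\notin S\cup(E\times\bF_g^2)$, take $b_\tau\in S_c$ and $a_\tau\in S_{c'}$ with $c\ne c'$. This is possible since $L_c+L_{c'}=\bF_g^2$. The colours are $(c,c')$.
\item Otherwise, take $a_\tau\in W^{-1}\times(\{1\}\times\bF_g)$ and $b_\tau\in W\times(\bF_g\times\{1\})$. The colours are $(0,*)$.
\end{itemize}

Let $X_0$ consist of six copies of $\cG$, called \emph{parts}, and a set $U$ of $5d/2$ further vertices. Write $M_0=|X_0|$. A pair is \emph{inner} if it lies in one part, and \emph{crossing} if it meets two. A block of \emph{type} $\tau$ is a copy of $T_7$ with $x_1,x_2,x_3$ in three different parts, with $a_i=x_ia_\tau$ and $b_i=x_ib_\tau$ in the part of $x_i$, and with the colours chosen for $\tau$.

For each $\tau\notin H$, spread total weight $N$ evenly over the blocks of type $\tau$. Such a block has three inner and $15$ crossing edges in its support. An inner pair $\{x,x\tau\}$ receives weight $1/2$ from each of the types $\tau$ and $\tau^{-1}$, or weight $1$ if they coincide. Each of the $15N^2$ crossing pairs receives weight $1/N$ from every type, and so $1-d/N$ in total.

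To correct the crossing pairs, remove total weight $10dN/3$ evenly from the blocks with types outside $H\cup S$. Then spread total weight $5dN$ evenly over the blocks obtained from these by replacing $a_1$ with a vertex of $U$. The support of such a modified block has two inner edges, $13$ crossing edges and three edges meeting $U$. So the weights of inner pairs are unchanged, each crossing pair gains $(65-50)dN/(15N^2)=d/N$, and each of the $15dN$ pairs between $U$ and the parts receives weight $1$. Finally, decompose the complete graphs on $U$ and on the left cosets of $H$ in each part fractionally, by giving equal weights to all their copies of $T_7$. These get colours $(0,*)$. We now have a fractional decomposition of the complete graph on $X_0$.

Call an inner pair $\{x,x\tau\}$ with $\tau\in S_c$, coloured $c$, \emph{principal}. As $d\to\infty$, the number of principal pairs is
\begin{equation}\label{eq:principal}
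3N(d-2)g=(3+o(1))N^{3/2}=(4\kappa+o(1))M_0^{3/2},
\end{equation}
while the number of other coloured anchors is
\begin{equation}\label{eq:other}
O(N|W|g+Nd^2)=o(M_0^{3/2}).
\end{equation}

\subsection*{Step 2. Passing to an exact decomposition}
Lemma~\ref{lem:wilson} gives a ring $\Lambda_1$ and a decomposition of $K_{M_0}[\Lambda_1^2]$ into lifts of our blocks. For $c\in[d/2-1]$, let $\cO'_c$ consist of the lifts of blocks with type in $S_c$, and let $\Gamma'_c$ be the union of their supports. The inner edges of $\Gamma'_c$ are all the pairs above principal pairs of colour $c$. Let $R_c$ be the set of those which are lifts of these principal pairs. The graph $\Gamma'_c$ has five times as many crossing edges as inner edges. Moreover, it uses the same positive number of labels above every crossing pair of $X_0$.

\begin{claim}\label{cl:paths}
The graph $\Gamma'_c$ has a fractional decomposition into copies of $K_4$ with no edge in $R_c$, and copies of $P_3$ which claim two pairs of $R_c$ and cover none.
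\end{claim}

\begin{proof}
Consider three random objects, each formed by independent uniform choices above distinct random parts:
\begin{enumerate}[label=(\roman*)]
\item the copy of $P_3$ given by two oriented edges $y_1y_4,y_2y_5\in R_c$ and a vertex $y_3$;
\item the copy of $K_4$ spanned by two inner edges of $\Gamma'_c$ outside $R_c$;
\item the copy of $K_4$ spanned by four vertices.
\end{enumerate}
If $(z,z')$ is uniform subject to $\psi_c(z)=\psi_c(z')$, or subject to $\psi_c(z)\ne\psi_c(z')$, then $z$ and $z_2'$ are uniform and independent. Fix an edge $e$ of the object (of its support, in case (i)), and reveal the ends of $e$ and the projections of all vertices to $X_0$. The second coordinates of the other vertices remain uniform and independent. Distinct crossing edges take their labels from distinct coordinates of $\Lambda_1$. Hence the labels of the crossing edges other than $e$ are uniform and independent, and the probability that all these edges lie in $\Gamma'_c$ does not depend on what was revealed.

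Now condition each object on all its crossing edges lying in $\Gamma'_c$. By the above, each crossing edge is then uniform among the crossing edges of $\Gamma'_c$. Each inner edge is uniform in $R_c$ in case (i), and uniform among the other inner edges of $\Gamma'_c$ in case (ii). Scale (i) and (ii) so that all inner edges get weight $1$. These objects have at most $7/2<5$ crossing edges per inner edge, so the crossing edges all get the same weight, which is less than $1$. A multiple of (iii) supplies the rest.
\end{proof}

\subsection*{Step 3. Hosting the anchors}
Let $m$ be a sufficiently divisible square, and replace all blocks by their standard lifts over a suitable ring of order $m$. Each vertex of $X_0$ now has a \emph{fibre} of $h_0=|\Lambda_1|^2m^2$ vertices above it. Each coloured pair of $X_0$ has given rise to $h_0^{3/2}$ coloured pairs. For $c\in[d/2-1]$, let $\cO_c$ consist of the lifts of members of $\cO'_c$ with $t=0$ in~\eqref{eq:lift}. Then $\Gamma_c$ consists of $m$ disjoint copies of $\Gamma'_c[m]$, one for each value of $\psi_c$. Its edges above $R_c$ are exactly the lifts of the pairs in $R_c$.

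Decompose each of these copies using Claim~\ref{cl:paths} and Corollary~\ref{cor:frac}. The resulting blocks, with colours $(c,*)$, form $\cN_c$. Every lift of a pair in $R_c$ is hosted, and each copy of $P_3$ claims two such lifts.

These properties survive if we apply independent uniformly random permutations of the $m$-vertex classes to the new blocks. Two vertices of a new triple lie in exactly one diamond of an old block, and the third vertex falls in this diamond with probability at most $2/m$. There are $O_d(m^3)$ new triples. So we can ensure that the count in~\ref{T3} is $O_d(m^2)$. We put $\cO_*=\cN_*=\emptyset$.

\subsection*{Step 4. Filling the fibres}
We first fix some objects that do not depend on $d$ or $\eps$. Take a large multiple $\rho$ of $4$ and a copy of $T_7$ in $\bZ_\rho$ whose vertices have $72$ distinct nonzero differences, with $x_i\equiv b_i\equiv i$ and $a_i\equiv4$ modulo $4$. Its translates by multiples of $4$ decompose a graph $F$, and none of their anchors is an edge of $F$. The translates of $\{a_1,b_1,x_2,x_3\}$ partition $\bZ_\rho$. Therefore the graph $F^+$, obtained from $F$ by adding a vertex adjacent to all others, is an edge-disjoint union of copies of $K_4$ and $K_5$. In particular, it has a fractional decomposition into copies of $K_4$. By Corollary~\ref{cor:frac}, we can fix a square $m_0$ such that $F^+[m_0]$ and $K_4[m_0]$ decompose into copies of $T_7$, and $F[m_0]$ decomposes into standard lifts of the translates. All blocks in this step get colours $(0,*)$.

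Take $m=4^jm_1$, where $m_1$ is a fixed, large and sufficiently divisible square and $j$ is large. Then $h_0=4^{2j}h$ with $h=|\Lambda_1|^2m_1^2$. For every $i\ge0$, standard lifts of the decomposition of $K_4[m_0]$ decompose $K_4[4^ih]$ with $O((4^ih)^{3/2})$ coloured anchors. Split each fibre into four equal sets, decompose the edges between them in this way, and repeat inside each set until the sets have size $h$. The number of coloured anchors used is
\begin{equation}\label{eq:fibres}
O\Big(M_0\sum_{i\ge0}4^i(h_0/4^i)^{3/2}\Big)=O(M_0h_0^{3/2}).
\end{equation}

Let $X$ be the union of the fibres and one further vertex $o$, and let $Z$ be a set of $m_0$ further vertices. Partition each of the final $h$-sets into vertex sets of copies of $F[m_0]$. Their decompositions into standard lifts form $\cO_0$. Each such copy forms a copy of $F^+[m_0]$ with $Z$, and the decompositions of these form $\cN_0$. Then~\ref{T4} holds with $C_0=\rho m_0$ and with $\chi$ given by the residue modulo $4$.

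It remains to decompose the edges outside $\Gamma_0$ within each set formed by an $h$-set and $o$. We may assume that $36\mid h$, so Theorem~\ref{thm:BKLO} applies to these graphs. This adds $O(hM)$ coloured anchors and completes the family of old blocks.

We have $M=M_0h_0+1$. For large $d$, property~\ref{T1} follows from~\eqref{eq:principal}, and the anchors arising from~\eqref{eq:other} and~\eqref{eq:fibres} number at most $\eps M^{3/2}/2$. Having fixed $d$ and $m_1$, we take $j$ so large that $M\ge\eps^{-2}$ and that the terms $O(hM)$ and $O_d(m^2)$ are below $\eps M^{3/2}/2$. This gives~\ref{T2} and~\ref{T3}.\qed

\subsection{Proof of Proposition~\ref{prop:blowup}}
Here the constants in $O(\cdot)$ are absolute, while those in $O_*(\cdot)$ may depend on the template. Put $\eta_v=1$ for $v\in X$ and $\eta_v=0$ for $v\in Z$. Note that no edge of the support of a block lies inside $Z\cup\{o\}$.

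\subsection*{Step 1. Choosing the coefficients}
A \emph{pattern} is a Pasch configuration on $X\cup Z$, with vertices $v_{ij}$ and triples $e_i$, together with an old or new block $B_i\ni e_i$ for each $i\in[4]$.

\begin{claim}\label{cl:coeff}
For every pattern there are rationals $\omega_{ij}=-\omega_{ji}$, rationals $\beta^B_v,\gamma^B_v$ for all blocks $B$ and $v\in V(B)$, and rationals $\alpha_v^B$ for all old blocks $B$ and $v\in V(B)$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ca} In each old block, $\alpha_{x_i}=\alpha_{b_i}$, $\beta_{x_i}=\beta_{a_i}$ and $\gamma_{x_i}=\gamma_{a_i}$.
\item\label{cb} On each diamond of a block, the four forms $\eta_vs+\beta_vt$ are distinct and form a rigid set. If the block is old, the same is true of the four forms $s+\alpha_vt$ together with $t$.
\item\label{cc} For each $i$ we have $\sum_j\omega_{ij}\eta_{v_{ij}}=\sum_j\omega_{ij}\beta^{B_i}_{v_{ij}}=0$. If $B_i$ is old, then also $\sum_j\omega_{ij}\alpha^{B_i}_{v_{ij}}=0$.
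\item\label{cd} We have $\gamma^B=0$ for $B\ne B_1$, and $\sum_{i\neq j}\omega_{ij}\gamma^{B_i}_{v_{ij}}\ne0$.
\end{enumerate}
\end{claim}

\begin{proof}
We solve the equations in~\ref{ca} and~\ref{cc}, first for $\omega$ and then for $\alpha$ and $\beta$, keeping all free parameters as indeterminates. It suffices to show that each of the finitely many non-vanishing conditions holds for the resulting rational functions. We can then specialise the indeterminates to rationals.

The pairs $ij$ with $v_{ij}\in Z$ form a matching in $K_4$. The equations for $\omega$ say that it is a circulation on the remaining graph, which is $K_4$, or $K_4$ minus an edge, or $C_4$. On the matching, $\omega$ is unrestricted. So no $\omega_{ij}$ is identically zero. If $e_i\subseteq X$, then the equation for $\alpha$ or $\beta$ on $e_i$ expresses one value as an affine combination of the other two. Its coefficient, which we call the \emph{ratio} of $e_i$, is a non-constant function of $\omega$. If all six vertices lie in $X$, then any two ratios are algebraically independent, since $\omega_{12},\omega_{13},\omega_{23}$, say, can be prescribed freely.

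Let $B$ be old. By~\ref{B3}, it is the block of at most two triples of the pattern, and these are not in the same diamond. By~\ref{ca}, the values of $\alpha$ on its $k$-th diamond are $\alpha_{x_1},\alpha_{x_2},\alpha_{x_3},\alpha_{a_k}$. We solve an equation on $x_1x_2x_3$ for $\alpha_{x_3}$, and an equation on a triple of the $k$-th diamond for $\alpha_{a_k}$. The four values are then algebraically independent, except possibly if both equations are present and the sixth vertex of the pattern is in $Z$.

In this exceptional case we may assume that $e_1=x_1x_2x_3$, $e_2=a_1b_1x_2$ and $v_{34}\in Z$. Then $B_3,B_4\in\cN_0$, so $\Gamma_0$ contains a perfect matching between $\{x_1,x_3\}$ and $\{a_1,b_1\}$. The edge at $x_3$ lies in the support of $B$, so $B\in\cO_0$. The edge at $x_1$ is an anchor of $B$, contrary to~\ref{T4}. Thus the exception does not occur, and~\ref{cb} holds for $\alpha$. The argument for $\beta$ is the same with $a_k$ and $b_k$ exchanged.

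Let $B$ be new, and let $Y$ be the vertex set of one of its diamonds. A combination of two equations on $B$ with nonzero coefficients involves all vertices of $e_i\triangle e_j$. By inspection of $T_7$ and $P_3$, this set is not contained in $Y$. So the only restriction on $\beta|_Y$ is the equation of at most one triple $e_i\subseteq Y$. If $e_i\subseteq X$, then its ratio is non-constant. Otherwise the equation just determines a nonzero value of $\beta$ at the vertex in $Z$. In all cases the values on $Y\cap X$ are algebraically independent, and the form at the vertex of $Y\cap Z$, if there is one, is a nonzero multiple of $t$. This gives~\ref{cb}.

Finally, consider the one or two triples $e_i$ with $B_i=B_1$. If $B_1$ is a copy of $P_3$, let $\gamma^{B_1}$ be the indicator of a vertex lying in exactly one of them. If $B_1$ is a copy of $T_7$ and one of them contains a vertex $b_k$, use the indicator of $b_k$. Otherwise the only such triple is $x_1x_2x_3$, and we use the indicator of $\{x_1,a_1\}$. In each case the sum in~\ref{cd} is a single $\omega_{ij}$.
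\end{proof}

Fix integers $\theta_1,\dots,\theta_4$ such that $\cL_0=\{t,s+\theta_1t,\dots,s+\theta_4t\}$ is a rigid set of five forms. Choose $L$ such that, modulo any integer coprime to $L$, the following hold: all our coefficients are defined; differences of colours and the sums in~\ref{cd} are invertible; any two forms in one of our rigid sets have invertible determinant; and Lemma~\ref{lem:rigid} applies to these sets. Here we include the set of three forms on each triple of a block. Fix a prime $p\nmid L$, and let $K$ be a product of copies of $\bF_p$, one for each pattern. Claim~\ref{cl:coeff} provides elements $\alpha_v^B,\beta_v^B,\gamma_v^B\in K$.

\subsection*{Step 2. Blowing up the template}
Let $q$ be the largest integer with $q\equiv1\pmod L$ and $M|K|^2q^2\le n$. Put $\Lambda=K\times\bZ_q$. Then $n-M|\Lambda|^2=O_*(q)$ and
\begin{equation}\label{eq:scale}
M^{3/2}|\Lambda|^3\le n^{3/2}.
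\end{equation}
Choose $I\subseteq\bZ_q$ of size $\lfloor(n-M|\Lambda|^2)/(|Z||\Lambda|)\rfloor=O_*(1)$. Let $I_0=\{0\}\times I\subseteq\Lambda$, and let $I_c=\{0\}\subseteq\Lambda$ for $c\ne0$. Our $n$ vertices are those of $X\times\Lambda^2$, the \emph{extra} vertices $(v,z)\in Z\times\Lambda^2$ with $\psi_0(z)\in I_0$, and fewer than $|Z||\Lambda|\le C_0\eps\sqrt n$ isolated vertices. The \emph{hole} $V_v$ of $v\in X$ is $\{v\}\times\Lambda^2$, except that $V_o$ also contains all extra vertices. Set $n_v=|V_v|=(1+o(1))n/M$.

For an old block $B$ with colours $(c,c')$, extend $\alpha_v,\beta_v,\gamma_v$ to elements of $\Lambda$ by using~\eqref{eq:standard} and $\gamma_v=0$ in $\bZ_q$. Take the copies $v\mapsto(v,z_v)$ of $B$ given by
\begin{equation}\label{eq:oldcopy}
\psi_c(z_v)=s+\alpha_vt,\qquad\psi_{c'}(z_v)=s'+\beta_vt'+\gamma_v\qquad(s,t,s',t'\in\Lambda),
\end{equation}
but \emph{omit those with $t\in I_c$ if $B\in\cO_c$}. By~\ref{ca}, these \emph{old copies} are lifts of $B$.

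Let $q'\equiv1\pmod L$ be largest with $q'^2\le q$, and identify $\bZ_{q'}^2$ with an arbitrary subset of $\bZ_q$ of the same size. This subset misses $o(q)$ elements. For $B\in\cN_0$ put $\alpha_v=(0,\theta_{\chi(v)})$ if $v\in X$, and $\alpha_v=(0,1)$ if $v\in Z$. For the other new blocks put $\alpha_v=0$. The \emph{new copies} of $B\in\cN_c$, with second colour $c'$, are given by
\begin{equation}\label{eq:newcopy}
\psi_c(z_v)=\eta_vs+\alpha_vt,\qquad\psi_{c'}(z_v)=(\eta_vs'+\beta_vt'+\gamma_v,\ \xi_v).
\end{equation}
Here $s\in\Lambda$, $t\in I_c$ and $s',t'\in K$, and $(\xi_v)$ runs over the standard lifts of $B$ for the ring $\bZ_{q'}$. Let $G_0$ be the union of all copies. We call its triples old or new accordingly.

Let $uv\in E(\Gamma_c)$. The pairs above $uv$ in supports of omitted copies are those with $\psi_c(z_u)-\psi_c(z_v)\in(\alpha_u-\alpha_v)I_c$. By~\ref{T4}, the set on the right is the same for the old and the new block on $uv$. So the new copies use only such pairs. They use each at most once, and they miss $o(q^3)$ of them. Likewise, above an edge of $\Gamma_0^+$ meeting $Z$, they use each pair of our vertices at most once and miss $o(q^3)$ pairs. Thus the supports of the copies are edge-disjoint, have no edge inside a hole, and contain all but $O(\eps)n^{3/2}$ of the pairs not inside a hole.

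The number of triples in a block is $7/18$ times the size of its support, minus $1/2$ in the case of $P_3$. Each $P_3$ of the template has at most $|\Lambda|^3$ copies. By~\ref{T1} and~\eqref{eq:scale},
\begin{equation}\label{eq:G0}
|G_0|\ge\frac7{18}\bigg(\binom n2-\sum_{v\in X}\binom{n_v}2\bigg)-(\kappa+O(\eps))n^{3/2}.
\end{equation}

\subsection*{Step 3. Excluding Pasch configurations}
We repeatedly use the following consequence of the definition of a template.
\begin{enumerate}[label=($\dagger$)]
\item\label{share} If the projections of two triples of $G_0$ share a pair, then either they come from the same block of the template, or one comes from $\cO_c$ and the other from $\cN_c$ for some $c$.
\end{enumerate}

\begin{claim}\label{cl:pasch}
There is no Pasch configuration in $G_0$.
\end{claim}

\begin{proof}
Suppose there is one, with vertices $w_{ij}=(v_{ij},z_{ij})$ and triples $e_i$. Let $e_i$ lie in a copy of $B_i$, and let $p_i=(s_i,t_i)$ be the parameters $(s,t)$ of that copy.

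If the six $v_{ij}$ are distinct, they give a pattern, and we work in its coordinate of $K$. Put $u_i=\sum_j\omega_{ij}z_{ij}\in\bF_p^2$. If $B_i$ has colours $(c,c')$, then~\ref{cc} gives $\psi_c(u_i)=0$ and $\psi_{c'}(u_i)=\sum_j\omega_{ij}\gamma^{B_i}_{v_{ij}}$. So $u_i=0$ unless $B_i=B_1$, and~\ref{cd} implies $\sum_iu_i\ne0$. This contradicts $\omega_{ij}=-\omega_{ji}$.

Vertices in a common triple have distinct projections, so we may now assume that $v_{12}=v_{34}$. In the cyclic order $e_1,e_3,e_2,e_4$, the projections of consecutive triples then share a pair. By~\ref{share}, either all $B_i$ are equal, or both old and new blocks occur and all lie in $\cO_c\cup\cN_c$ for one colour $c$. In all blocks of $\cO_0\cup\cN_0$, the $\bZ_q$-part of $\psi_0(z_v)$ is given by a form in $\cL_0$ which depends only on $v$. Hence Lemma~\ref{lem:rigid} shows that
\begin{equation}\label{eq:zero}
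\text{if all $B_i$ lie in $\cO_0\cup\cN_0$, then the $\bZ_q$-parts of $p_1,\dots,p_4$ agree.}
\end{equation}

\emph{Case 1: all $B_i$ equal one block $B$.} The projected triples give a closed walk of length four in the link of $v_{12}$. By~\ref{B2}, they coincide or lie in one diamond. If $B$ is old, apply Lemma~\ref{lem:rigid} to both equations in~\eqref{eq:oldcopy}, in each coordinate of $\Lambda$. The terms $\gamma_v$ cancel, and we find that the four copies have the same parameters. If $B$ is new, the lemma shows in the same way that they have the same $s'$, $t'$ and $\xi$. In the coordinates not covered by~\eqref{eq:zero}, all $t_i$ vanish, so $s_i=s_j$ whenever $v_{ij}\in X$. These pairs $ij$ form a connected graph on $[4]$, so the $p_i$ agree too. In either case the configuration lies in a single copy of $B$, contrary to~\ref{B3}.

\emph{Case 2: both old and new triples occur.} We show that $t_i\in I_c$ for every old triple $e_i$. This is a contradiction, since those copies were omitted. For $c=0$ the $\bZ_q$-part is dealt with by~\eqref{eq:zero}. So fix a coordinate of $K$ or, if $c\ne0$, any coordinate of $\Lambda$. There, new triples have $t_i=0$, and we must show the same for the old ones.

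Suppose that two new triples meet in a vertex that is not extra. Then they have the same $s$, so $\psi_c$ is constant on their non-extra vertices. Every old triple contains two of these vertices, and therefore has $t_i=0$.

Otherwise, either exactly one triple is new, or exactly two are new and they meet in an extra vertex. In the latter case that vertex is neither $w_{12}$ nor $w_{34}$, because $v_{12}=v_{34}$ and old triples have no extra vertices. So in both cases the old triples are consecutive in the cyclic order. Hence their projections lie in one tight component of one old block $B$. Assign the form $s+\alpha^B_{v_{ij}}t$ to each $w_{ij}$ lying in an old triple, and the form $t$ to the remaining vertex if there is one. These forms lie in a rigid set, by~\ref{ca} and~\ref{cb} or by the choice of $\cL_0$. As new triples have $t_i=0$, the hypotheses of Lemma~\ref{lem:rigid} hold. Thus all $p_i$ agree, and all $t_i$ vanish.
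\end{proof}

\subsection*{Step 4. Filling the holes}
Call a set of three vertices in a hole \emph{dangerous} if it forms a Pasch configuration with three triples of $G_0$.

\begin{claim}\label{cl:danger}
There are at most $O(\eps M^{3/2})|\Lambda|^5+O_*(q^4)$ dangerous sets.
\end{claim}

\begin{proof}
We keep the notation of the previous proof, with $e_4$ the dangerous set and $e_1,e_2,e_3\in G_0$.

First let $e_4\subseteq V_o$. Only $O_*(q^4)$ such sets have two or more extra vertices, so suppose that $v_{14}=v_{24}=o$. Then $e_1$ and $e_2$ project to a diamond of an old block $B$, and this diamond claims $v_{13}v_{23}$. Since $B$ contains $o$, it is in no $\cO_c$. So $e_3$ must project to the triple $x_1x_2x_3$ of $B$. This triple avoids $Z\cup\{o\}$, as $o$ lies in both triples of a diamond of $B$. This contradicts $w_{34}\in V_o$.

Now let $e_4\subseteq V_v$ with $v\ne o$. The projections of $e_1,e_2,e_3$ form a triangle in the link of $v$. By~\ref{B2} and~\ref{share}, both old and new triples occur, and they come from $\cO_c\cup\cN_c$ for one $c$. Say that $e_1$ is new.

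Suppose that $c\ne0$. If two of the triples were new, the old one would have $t_i=0$ as in Case~2 above. So $e_2$ and $e_3$ are old. They project to a diamond whose vertex set contains the projection of $e_1$. By~\ref{T3}, there are $O(\eps M^{3/2})$ choices for the projections. There are then at most $|\Lambda|^3$ choices for $e_1$ and $|\Lambda|^2$ for $w_{23}$, and these determine $e_2$, $e_3$ and $e_4$.

Suppose that $c=0$. The vertices $v,v_{12},v_{13},v_{23}$ span a clique of $\Gamma_0^+$. By~\ref{T4}, there are $O(M)=O(\eps M^{3/2})$ choices for them and for $B_1,B_2,B_3$. The $K$-parts of $e_1$ and $w_{23}$ can be chosen in at most $|K|^3\cdot|K|^2$ ways, and they determine the $K$-parts of $e_4$. In $\bZ_q$, let $\ell_u\in\cL_0$ be the form belonging to a vertex $u$. The three equations $\ell_{v_{ij}}(p_i)=\ell_{v_{ij}}(p_j)$, for $1\le i<j\le3$, have $q^3$ solutions $(p_1,p_2,p_3)$. The values of $\psi_0$ on $e_4$ are $\ell_v(p_1),\ell_v(p_2),\ell_v(p_3)$. They do not change when a common element of $\ker\ell_v$ is added to all $p_i$, so there are at most $q^2$ possibilities for them. This leaves at most $q^5$ choices for the $\bZ_q$-parts of $e_4$, as required.
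\end{proof}

In a $(6,4)$-free $3$-graph, the vertex set of a $(4,3)$-configuration meets no further triple. Hence there is a $(6,4)$-free and $(4,3)$-free $3$-graph with $n_v$ vertices and at least $f^{(3)}(n_v;6,4)-n_v$ triples. Place it on $V_v$ by a uniformly random bijection. Each pair is covered at most three times, so a given $3$-set becomes a triple with probability $O(|\Lambda|^{-2})$. By Claim~\ref{cl:danger} and~\eqref{eq:scale}, for some outcome only $O(\eps)n^{3/2}$ triples in the holes are dangerous. Delete them, and let $G_1$ be the union of $G_0$ and the remaining triples in the holes.

If two triples of a Pasch configuration lie in holes, then they lie in the same hole, and so do the other two. Together with Claim~\ref{cl:pasch}, this shows that $G_1$ has no Pasch configuration.

\subsection*{Step 5. Uncovering the anchors}
Every anchor of an old copy is a lift of a coloured anchor $uv$ of the template. Suppose that $uv$ has colour $c$ and is hosted. Then none of its lifts is covered in $G_1$. Indeed, the old copy whose support would contain the lift has $t=0$ and was omitted, while the new block on $uv$ does not cover $uv$.

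By~\ref{T2} and~\eqref{eq:scale}, old copies have at most $\eps n^{3/2}$ other anchors. By~\eqref{eq:newcopy}, new copies have $O_*(q\cdot q'^3)=o(n^{3/2})$ anchors in total, since $(\xi_u,\xi_v)$ takes at most $q'^3$ values when $uv$ is an anchor. Delete the at most three triples covering each of these pairs. By Lemma~\ref{lem:criterion}, the resulting $3$-graph is $(6,4)$-free. Using~\eqref{eq:G0}, we obtain
\[f^{(3)}(n;6,4)\ge\frac7{18}\binom n2-\sum_{v\in X}D(n_v)-(\kappa+O(\eps))n^{3/2},\]
which proves Proposition~\ref{prop:blowup}.\qed

\section{Upper bound}\label{sec:upper}

We prove the slightly stronger estimate
\begin{equation}\label{eq:upper}
f^{(3)}(n;6,4)\le\frac7{36}n^2-\kappa n^{3/2}+O(n).
\end{equation}
Let $G$ be a $(6,4)$-free $3$-graph on $n$ vertices. As noted above, its $(4,3)$-configurations are vertex-disjoint from all other triples. After deleting at most $n$ triples, we may therefore assume that there are none. Put $D=\frac7{18}\binom n2-|G|$, and let $R$ be the graph of uncovered pairs, with $|R|$ edges.

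\medskip\noindent\textbf{Step 1: The cost of an uncovered pair.}
We recall the clusters from~\cite[Section~4]{GJKKLP}. A tight component has at most three triples. So it is a single triple, a diamond, a copy of $P_3$, or three triples through one pair. Suppose that the supports of two components share a pair. They cannot both cover it, so the first, say, claims it. The second is then a single triple, since otherwise we would find two diamonds on at most six vertices. The first is a diamond, since otherwise the two components would form a $(6,4)$-configuration.

Merge each single triple with the diamonds claiming its pairs, and leave the other components as they are. The resulting \emph{clusters} have edge-disjoint supports. A triple with three diamonds is a copy of $T_7$: its nine vertices are distinct, because different components cover different pairs. It is convenient to regard a pair in no support as a cluster with no triples and a support of size one. Define the \emph{loss} of a cluster to be $7/18$ times the size of its support, minus its number of triples. The losses add up to $D$, and they are as follows.
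\[
\begin{array}{l|c|c|c|c}
\text{cluster}&\text{triples}&\text{support}&\text{support}\cap R&\text{loss}\\\hline
\text{triple with $i\le3$ diamonds}&1+2i&3+5i&0&(3-i)/18\\
\text{diamond}&2&6&1&1/3\\
P_3&3&9&2&1/2\\
\text{three triples through a pair}&3&10&3&8/9\\
\text{pair in no support}&0&1&1&7/18
\end{array}
\]
Each loss is at least a quarter of the number of edges of $R$ in the support. Except for $T_7$, it is also at least $1/234$ of the size of the support. If $N$ clusters are copies of $T_7$, then
\begin{equation}\label{eq:loss}
D\ge\frac{|R|}4\qquad\text{and}\qquad18N\ge\binom n2-234D.
\end{equation}

\medskip\noindent\textbf{Step 2: Counting anchors.}
Let $w(uv)$ be the number of these $N$ clusters which have $uv$ as an anchor. A triple covering $x_ia_i$ or $x_ib_i$ would form a $(6,4)$-configuration with $x_1x_2x_3$ and the $i$-th diamond. So all anchors lie in $R$, and $\sum_{uv\in R}w(uv)=6N$.

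A cluster with $u=x_i$ and $v\in\{a_i,b_i\}$ is determined by the other vertex of $\{a_i,b_i\}$, which is a neighbour of $u$ in $R$. The same holds with $u$ and $v$ exchanged, so
\[w(uv)\le d_R(u)+d_R(v).\]
Moreover, each vertex of $T_7$ lies in three times as many edges of the support as anchors. The supports are edge-disjoint, so $\sum_uw(uv)\le n/3$ for every $v$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
(6N)^2\le|R|\sum_{uv\in R}w(uv)^2\le|R|\sum_vd_R(v)\sum_uw(uv)\le\frac{2n}3|R|^2.
\end{equation}

\medskip\noindent\textbf{Step 3: Combining the estimates.}
We may assume that $D\le n^{3/2}$. Then~\eqref{eq:loss} gives $N\ge n^2/36-O(n^{3/2})$, and~\eqref{eq:CS} yields
\begin{equation}\label{eq:R}
|R|\ge\frac{n^{3/2}}{2\sqrt6}-O(n)=4\kappa n^{3/2}-O(n).
\end{equation}
Hence $D\ge\kappa n^{3/2}-O(n)$. This proves~\eqref{eq:upper} and completes the proof of Theorem~\ref{thm:main}.\qed

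\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Deleting the $(4,3)$-configurations does not affect the other tight components. By Theorem~\ref{thm:main}, we have $D=(\kappa+o(1))n^{3/2}$. So~\eqref{eq:loss} and~\eqref{eq:R} give $|R|=(4\kappa+o(1))n^{3/2}$ and $D-|R|/4=o(n^{3/2})$. By the table, copies of $T_7$ and $P_3$ contribute nothing to $D-|R|/4$, and every other cluster contributes at least $1/18$. Hence there are $o(n^{3/2})$ other clusters, and the number of copies of $P_3$ is $|R|/2-o(n^{3/2})=(2\kappa+o(1))n^{3/2}$.
\end{proof}

\section{Concluding remarks}

Our two bounds are not equally precise. The error in~\eqref{eq:upper} is linear, whereas the construction gives no useful rate for the $o(n^{3/2})$ term, because the ring $K$ is very large in terms of $\eps$.

\begin{problem}
Is $f^{(3)}(n;6,4)=\frac7{36}n^2-\frac1{8\sqrt6}n^{3/2}+O(n)$, at least for infinitely many $n$?
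\end{problem}

One can also ask for the second-order term of $f^{(3)}(n;k+2,k)$ for larger $k$. Our construction relies on Lemma~\ref{lem:criterion}, which leaves only the Pasch configuration to be excluded by algebraic means. For larger $k$, further configurations would have to be handled.

\end{document}
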